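\documentclass[a4paper]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\regex}[1]{\texttt{#1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\nxt}{\operatorname{succ}}
\newcommand{\look}{\operatorname{lookup}}

\title{Fast Matching of Synchronizing Counting\\ without Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hol\'ik, S\'i\v{c}, Turo\v{n}ov\'a, and Vojnar proved that regular expressions
with flat \emph{synchronizing} counting, such as \regex{.*(ab|ba)\{50,100\}},
can be matched in time linear in the text and independent of the repetition
bounds. We give a short direct proof. For a regex $R$ with $m$ letter
occurrences and a text of length $n$, it yields a one-pass algorithm with total
time $O(|R|+m^2n)$, in place of an $O(4^m mn)$ simulation of an automaton that
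may be doubly exponential in $m$. Counter values are kept in a table that is
recomputed only once per $\ell$ letters, where $\ell$ is the lower repetition
bound. In between, a single matrix records how much the values have grown. The
proof needs only that no word splits into two different numbers of iterations,
so it covers a strictly larger class of regexes.
\end{abstract}

\section{Introduction}

A regular expression (regex) with \emph{counting} may contain sub-expressions
$S\{\ell,h\}$, which ask for between $\ell$ and $h$ repetitions of $S$.
Matching is called \emph{fast} if its running time is {\bf linear in the length
of the text} and {\bf independent of the counter bounds}. Unfolding the
repetitions does not achieve this, since it multiplies the size of $S$ by a
number that is written in decimal. The resulting slowdowns can be exploited in
denial-of-service attacks on real matchers~\cite{usenix}.

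Hol\'ik, S\'i\v{c}, Turo\v{n}ov\'a, and Vojnar~\cite{hstv} proved that fast
matching is possible when counting is \emph{flat} (not nested) and
\emph{synchronizing} (for each counted $S$ and each $k$, no word of $L(S)^k$
has a prefix in $L(S)^{k+1}$). This paper gives a simpler proof of their
theorem.

\paragraph{Matching algorithms and complexity.}
Let $m$ be the number of letter occurrences in the regex and $n$ the length of
the text. An automaton for $S\{\ell,h\}$ needs only one copy of $S$ if it has a
counter, but its simulation must then remember a \emph{set} of counter values
at each state. When runs branch and join, these sets have to be copied and
united, at a cost that depends on the bounds.

The proof in \cite{hstv} keeps the sets up to date after every letter and
works to make this cheap. It determinizes the automaton into one with
set-valued registers, and then augments the determinization with shared
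registers and postponed increments to avoid copying. It amortizes unions
against increments in a list data structure. Finally, it shows that the
augmented construction succeeds exactly for synchronizing counting. The
automaton has size $O(2^{2^m}m)$ and is simulated in time $O(2^{2m}mn)$
\cite[Theorems~3 and~4, Corollary~1]{hstv}.

\paragraph{Our contribution.}
In this paper, we
{\bf
\begin{enumerate}
\item prove that regexes with flat synchronizing counting can be matched in one
pass over the text in time $O(|R|+m^2n)$, and
\item obtain this under a strictly weaker condition, which can be tested in
time $O(|R|+m^2)$.
\end{enumerate}}
The idea is that the sets need not be up to date in order to be queried. We
recompute them only at \emph{checkpoints}, placed $\ell$ letters apart. This
works for three reasons.
\begin{itemize}
\item All paths between two given states over a given word perform the same
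number of increments. One matrix therefore says how to read the current values
off those stored at the last checkpoint.
\item A run that entered the loop after the last checkpoint has read fewer than
$\ell$ letters. It cannot leave the loop yet, so it can be ignored until the
next checkpoint.
\item The table stored at a checkpoint has $\ell+1$ entries per state.
Rebuilding it naively is paid for by the $\ell$ letters just read.
\end{itemize}
The only result we import is Thompson's construction~\cite{thompson}. What we
reprove is the matching theorem of \cite{hstv}, including its time bound. The
intermediate statements of \cite{hstv} about its particular determinization are
neither used nor reproved.

\paragraph{Related work.}
Counting-set automata were introduced in \cite{oopsla}. The class of
synchronizing regexes and the use of one set of counter values per state are
taken from \cite{hstv}. Berglund, van der Merwe, and Sung~\cite{sparse} stay
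within this framework and reduce the cost of copying by dropping inessential
values. They also state an $O(m^2n)$ bound for regexes whose position automaton
never copies a set, a condition that the synchronizing regex
\regex{(ab|ac)\{50,100\}} violates. Other approaches store the sets as bit
vectors~\cite{bva} or treat repetitions of character classes~\cite{bt}. We know
of no earlier bound for the whole synchronizing class that is linear in $n$,
polynomial in $m$, and independent of the counter bounds.

Our checkpoints adapt the folklore two-stack method for aggregation over a
sliding window, which combines suffix products on one side of a cut with prefix
products on the other. See \cite{daba}, and \cite{window} for its use with
automata. Grez et al.~\cite{timed} monitor one-clock timed automata in amortized
time independent of the clock constants. In these works a window or a clock
advances equally for all runs, whereas our runs count at different speeds. The
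weaker condition that we use is known in the theory of codes as \emph{numerical
decipherability}~\cite{wh}.

\section{Preliminaries}

\emph{Regexes} over a finite alphabet $\Sigma$ are given by the grammar
\[
R ::= \epsilon \ \mid\ a \ \mid\ (R) \ \mid\ RR \ \mid\ R\regex{|}R \ \mid\
R^* \ \mid\ R\{\ell,h\},
\]
where $a\in\Sigma$, $\ell\in\nat=\{0,1,\dots\}$, $h\in\nat\cup\{\infty\}$,
$\ell\le h$, and $h\ge1$. The language $L(R)$ is defined as usual, with
$L(S\{\ell,h\})=\bigcup_{\ell\le k\le h}L(S)^k$. It is never empty. We call
$S\{\ell,h\}$ a \emph{counted sub-expression} with \emph{body} $S$. A regex has
\emph{flat counting} if no body contains a counted sub-expression. Stars may
occur anywhere. We write $|R|$ for the length of $R$ as a string and $\sharp R$
for its number of letter occurrences. If $\sharp R=0$, then $L(R)=\{\epsilon\}$,
so we assume $\sharp R\ge1$.

The \emph{text} is $w=a_1\cdots a_n$ with $n\ge1$. Its \emph{positions} are
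$0,\dots,n$, and $w[i,t]=a_{i+1}\cdots a_t$. As in \cite{hstv}, arithmetic on
counter values and comparisons with counter bounds take unit time. Apart from
the bounds themselves, all finite numbers that we handle are in $O(n+|R|)$. We
put $\min\emptyset=\infty$ and $k+\infty=\infty$.

\emph{Automata} are nondeterministic, with transitions labelled by letters or
by $\epsilon$. The size $|A|$ counts states and transitions. The
\emph{$\epsilon$-closure} of a set of states consists of the states reachable
from it by zero or more $\epsilon$-transitions. We use Thompson's construction
in the following form (see Appendix~\ref{app:thompson}).

\begin{lemma}\label{lem:thompson}
For a regex $S$ without counting and with $\sharp S\ge1$, an automaton for
$L(S)$ of size $O(\sharp S)$ can be built in time $O(|S|)$. It has one initial
and one final state, every state lies on a path from the former to the latter,
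and every letter occurrence of $S$ gives exactly one transition.
\end{lemma}

\section{Loop Automata}\label{sec:loop}

We first show that the effect of a word on a counter is described by a single
matrix, under the following assumption.

\begin{definition}[Numerical decipherability]
A language $L$ is \emph{numerically decipherable} if $L^j\cap L^k=\emptyset$
whenever $j\ne k$. A regex has \emph{numerically decipherable counting} if the
language of each of its bodies is numerically decipherable.
\end{definition}

In this section and the next, we fix a regex $S$ without counting such that
$L=L(S)$ is numerically decipherable. Since $L^0\cap L^1=\emptyset$, we have
$\epsilon\notin L$, and hence $\sharp S\ge1$.

Take the automaton for $S$ from Lemma~\ref{lem:thompson}, with initial state
$s$ and final state $f$. Add a new state $z$ and $\epsilon$-transitions $z\to s$
and $f\to z$. Give $f\to z$ the \emph{weight} $1$ and all other transitions the
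weight $0$. The weight of a path is the sum of the weights of its transitions.
We call the result the \emph{loop automaton} $A$ and denote its set of states by
$Q$. It is strongly connected and has size $O(\sharp S)$. Cutting a path at its
visits to $z$ shows that
\begin{equation}\label{eq:loop}
u\in L^k \iff \text{some path from $z$ to $z$ over $u$ has weight $k$.}
\end{equation}

\begin{lemma}\label{lem:unique}
For $p,q\in Q$ and a word $u$, all paths from $p$ to $q$ over $u$ have the same
weight.
\end{lemma}
\begin{proof}
Let two such paths have weights $k$ and $k'$. Choose a path from $z$ to $p$,
over a word $u_1$ and of weight $k_1$, and a path from $q$ to $z$, over a word
$u_2$ and of weight $k_2$. By (\ref{eq:loop}), $u_1uu_2$ lies in both
$L^{k_1+k+k_2}$ and $L^{k_1+k'+k_2}$. Hence $k=k'$. \qed
\end{proof}

Let $D_u(p,q)$ be this common weight, or $\infty$ if there is no such path. By
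cutting and concatenating paths, we get for every $k\in\nat$
\begin{equation}\label{eq:cut}
D_{uu'}(z,q)=k \iff D_u(z,p)+D_{u'}(p,q)=k \text{ for some } p\in Q.
\end{equation}
A path from $z$ of weight $k$ begins by reading a word of $L^k$. Since
$\epsilon\notin L$, this gives
\begin{equation}\label{eq:speed}
D_u(z,q)<\infty \implies D_u(z,q)\le|u|.
\end{equation}

\begin{lemma}\label{lem:extend}
The matrix $D_\epsilon$ can be computed in time $O(|A|^2)$. Given $D_u$ and a
letter $a$, so can $D_{ua}$ and $D_{au}$.
\end{lemma}
\begin{proof}
We compute row $p$ of $D_{ua}$. For each $a$-transition $r\to r'$ with
$D_u(p,r)$ finite, label $r'$ with $D_u(p,r)$. Then run a graph search along
$\epsilon$-transitions from the labelled states. A newly found state gets the
label of the state from which it was found, plus the weight of the transition
used. This labels exactly the states reachable from $p$ over $ua$. Each label is
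the weight of some path from $p$ over $ua$ to that state, so it is correct by
Lemma~\ref{lem:unique}. One row takes time $O(|A|)$. The columns of $D_{au}$ are
computed symmetrically, following transitions backwards. Row $p$ of $D_\epsilon$
is obtained by the same search from $p$, labelled with $0$. \qed
\end{proof}

\section{Fast Simulation of a Counting Loop}\label{sec:monitor}

Let $C=S\{\ell,h\}$ with $\ell\ge1$. The surrounding regex determines a set $E$
of positions, the \emph{entries}, at which a match of $C$ may start. A position
$t$ is an \emph{exit} if $w[i,t]\in L(C)$ for some $i\in E$ with $i<t$. We
construct a \emph{monitor} for $C$. In step $t=1,\dots,n$, it receives $a_t$,
learns whether $t-1\in E$, and must report whether $t$ is an exit.

\paragraph{Old and new values.}
For positions $\tau\le t$ and a state $q$, we split the counter values present
at $q$ at position $t$ according to where their runs entered the loop:
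\begin{align*}
V_{\tau,t}(q) &= \{\,D_{w[i,t]}(z,q) \mid i\in E,\ i<\tau\,\}\setminus\{\infty\}
&&\text{(old values),}\\
N_{\tau,t}(q) &= \{\,D_{w[i,t]}(z,q) \mid i\in E,\ \tau\le i<t\,\}\setminus\{\infty\}
&&\text{(new values).}
\end{align*}
The set of all values is $V_{t,t}(q)$. By (\ref{eq:loop}), $t$ is an exit if and
only if $V_{t,t}(z)$ meets the interval $[\ell,h]$. By (\ref{eq:speed}), new
values are small:
\begin{equation}\label{eq:new}
V_{t,t}(q)=V_{\tau,t}(q)\cup N_{\tau,t}(q),
\qquad N_{\tau,t}(q)\subseteq\{0,\dots,t-\tau\}.
\end{equation}
By (\ref{eq:cut}), old values are shifted copies of the values at position
$\tau$. With $D=D_{w[\tau,t]}$,
\begin{equation}\label{eq:old}
V_{\tau,t}(q)=\bigcup_{p:\,D(p,q)<\infty}\bigl(V_{\tau,\tau}(p)+D(p,q)\bigr).
\end{equation}

\paragraph{The successor table.}
For $V\subseteq\nat$, let $\nxt(V,x)=\min\{v\in V\mid v\ge x\}$. The monitor
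remembers a checkpoint $\tau$, the matrix $D=D_{w[\tau,t]}$, and the table
\begin{equation}\label{eq:table}
T(p,x)=\nxt(V_{\tau,\tau}(p),x) \qquad (p\in Q,\ 0\le x\le\ell).
\end{equation}
For $0\le x\le\ell$, it can evaluate in time $O(|A|)$ the expression
\[
\look(q,x)=\min_{p:\,D(p,q)<\infty}
\Bigl(D(p,q)+T\bigl(p,\max(0,\,x-D(p,q))\bigr)\Bigr).
\]
We have $\nxt(V+d,x)=d+\nxt(V,\max(0,x-d))$, and the successor in a union is the
least of the successors in its parts. So (\ref{eq:old}) and (\ref{eq:table})
give
\begin{equation}\label{eq:lookup}
\look(q,x)=\nxt(V_{\tau,t}(q),x).
\end{equation}
While $\tau=0$ there are no old values. We then store no table and let $\look$
return $\infty$, so that (\ref{eq:lookup}) still holds.

\paragraph{The monitor.}
Algorithm~\ref{alg:monitor} moves the checkpoint after every $\ell$ letters. It
fills the next table with the old values using $\look$, and adds the new values
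by reading the last $\ell$ letters backwards from a buffer. All matrices are
computed by Lemma~\ref{lem:extend}.

\begin{algorithm}[t]
\caption{Step $t$ of the monitor for $S\{\ell,h\}$. Initially $\tau=0$ and
$D=D_\epsilon$.}
\label{alg:monitor}
\begin{algorithmic}[1]
\State buffer $a_t$ and whether $t-1\in E$; extend $D$ by $a_t$ to
$D_{w[\tau,t]}$ \label{ln:read}
\If{$t-\tau=\ell$}
  \State $T'(q,x)\gets\look(q,x)$ for all $q\in Q$ and $0\le x\le\ell$
  \label{ln:old}
  \For{$i=t-1$ \textbf{down to} $\tau$} \label{ln:back}
    \State compute $D_{w[i,t]}$ from $D_{w[i+1,t]}$, where
    $D_{w[t,t]}=D_\epsilon$
    \If{$i\in E$}
      \State $T'(q,v)\gets v$ for all $q\in Q$ for which $v=D_{w[i,t]}(z,q)$ is
      finite \label{ln:new}
    \EndIf
  \EndFor
  \For{$x=\ell-1$ \textbf{down to} $0$} \label{ln:sweep}
    \State $T'(q,x)\gets\min\bigl(T'(q,x),T'(q,x+1)\bigr)$ for all $q\in Q$
  \EndFor
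  \State $T\gets T'$; \ $\tau\gets t$; \ $D\gets D_\epsilon$; \ empty the buffer
  \label{ln:commit}
\EndIf
\State report an exit iff $\look(z,\ell)$ is finite and at most $h$
\label{ln:report}
\end{algorithmic}
\end{algorithm}

\begin{example}
Let $C=\regex{(a|b|abc)\{2,2\}}$, $w=\regex{abca}$, and $E=\{0,1\}$. Let $p$ be
the source of the \regex{c}-transition. At the checkpoint $2$, we have
$V_{2,2}(z)=\{1,2\}$ and $V_{2,2}(p)=\{0\}$, so $2$ is an exit. Only the run
through $p$ survives the next letter. Since $D_{\regex{c}}(p,z)=1$, we have
$V_{2,3}(z)=\{1\}$, and $3$ is not an exit. At $t=4$, line~\ref{ln:old} finds
the value $D_{\regex{ca}}(p,z)+T(p,0)=2$ for the state $z$. So $4$ is an exit,
corresponding to the factorization $\regex{abc}\cdot\regex{a}$. \qed
\end{example}

\begin{theorem}\label{thm:monitor}
The monitor reports exactly the exits. Its $n$ steps take total time
$O(|A|^2n)$ and use $O(|A|^2+|A|\min(\ell,n))$ memory cells.
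\end{theorem}
\begin{proof}
We first check that line~\ref{ln:commit} establishes (\ref{eq:table}) for the
new checkpoint, assuming (\ref{eq:lookup}) for the previous one. Fix $q$, and
write $V=V_{t,t}(q)$ and $N=N_{\tau,t}(q)$. By (\ref{eq:new}),
$N\subseteq\{0,\dots,\ell\}$, so line~\ref{ln:new} stays within the table. After
lines~\ref{ln:old}--\ref{ln:new},
\[
T'(q,y)=
\begin{cases}
y & \text{if } y\in N,\\
\nxt(V_{\tau,t}(q),y) & \text{otherwise.}
\end{cases}
\]
The loop at line~\ref{ln:sweep} replaces $T'(q,x)$ by the minimum of these
entries over $x\le y\le\ell$. Each of them is $\infty$ or an element of $V$ that
is at least $x$. Moreover, if $v=\nxt(V,x)$ is finite, then $v$ is among them: it
occurs at $y=v$ if $v\in N$, and at $y=x$ otherwise. The minimum is thus
$\nxt(V,x)$, as required.

At line~\ref{ln:report} we always have $t-\tau<\ell$. By (\ref{eq:new}), all new
values are then smaller than $\ell$, so (\ref{eq:lookup}) gives
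$\look(z,\ell)=\nxt(V_{t,t}(z),\ell)$. This number is finite and at most $h$
exactly when $V_{t,t}(z)$ meets $[\ell,h]$, that is, when $t$ is an exit.

The initialization and each execution of lines~\ref{ln:read}
and~\ref{ln:report} take time $O(|A|^2)$. Moving the checkpoint takes
$|Q|(\ell+1)$ lookups, $\ell$ matrix extensions, and $O(|Q|\ell)$ further
operations, which is $O(|A|^2\ell)$ in all. It happens $\lfloor n/\ell\rfloor$
times, so the total time is $O(|A|^2n)$. The memory holds a constant number of
matrices, a buffer of length at most $\min(\ell,n)$, and two tables with
$|Q|(\ell+1)$ entries, which are first allocated at step $\ell$. \qed
\end{proof}

\section{Matching Flat Regexes}\label{sec:flat}

We now combine the monitors with the usual simulation of a nondeterministic
automaton. Let $R$ have flat, numerically decipherable counting, and let
$m=\sharp R$. Replace every $S\{0,h\}$ by $(\epsilon\regex{|}S\{1,h\})$. After
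this, all lower bounds are positive and no counted sub-expression matches
$\epsilon$.

Regard each occurrence $C$ of a counted sub-expression as a fresh letter, and
apply Lemma~\ref{lem:thompson}. As every body contains a letter, we obtain an
automaton $B$ of size $O(m)$. It has one transition $p_C\to q_C$ for each $C$.
Say that a path of $B$ \emph{matches} a word if the word lies in the
concatenation of the languages of its labels, where the label $C$ stands for
$L(C)$. Let $X_t$ be the set of states reached from the initial state by paths
matching $w[0,t]$. Substituting languages for letters commutes with union,
concatenation, and star. Hence $w\in L(R)$ if and only if $X_n$ contains the
final state.

The set $X_0$ is the $\epsilon$-closure of the initial state. For $t\ge1$, the
set $X_t$ is the $\epsilon$-closure of the following states:
\begin{enumerate}
\item the targets of the $a_t$-transitions that start in $X_{t-1}$, and
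\item the states $q_C$ such that $t$ is an exit of $C$ for the entries
$E_C=\{\,i\mid p_C\in X_i\,\}$.
\end{enumerate}
Indeed, these states lie in $X_t$ by definition. Conversely, on a path matching
$w[0,t]$, the last transition not labelled by $\epsilon$ matches a non-empty
suffix $w[i,t]$ and starts in $X_i$. Its target is therefore of one of the two
kinds.

\begin{theorem}\label{thm:main}
Let $R$ be a regex with flat, numerically decipherable counting, and let
$m=\sharp R$. Whether a text of length $n\ge1$ belongs to $L(R)$ can be decided
deterministically, in one left-to-right pass, in time $O(|R|+m^2n)$.
\end{theorem}
\begin{proof}
Build $B$ and all loop automata in time $O(|R|)$. Compute $X_0,\dots,X_n$ in
turn, running one monitor for each $C$. In step $t$, this monitor needs only
$a_t$ and whether $p_C\in X_{t-1}$, and both are already known. Given the
reports of the monitors, $X_t$ is found in time $O(m)$ by a graph search. By
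Theorem~\ref{thm:monitor}, the monitor for $C$ takes total time
$O((\sharp C)^2n)$. The counted sub-expressions are disjoint by flatness, so
$\sum_C(\sharp C)^2\le m^2$. \qed
\end{proof}

\section{Regexes with Synchronizing Counting}

It remains to relate our assumption to that of \cite{hstv}.

\begin{definition}[Synchronizing counting~\cite{hstv}]
A regex has \emph{synchronizing counting} if, for each of its bodies $S$ and
each $k\in\nat$, no word of $L(S)^k$ has a prefix in $L(S)^{k+1}$.
\end{definition}

\begin{corollary}\label{cor:sync}
A regex $R$ with flat synchronizing counting and $m$ letter occurrences can be
matched against a text of length $n\ge1$ in time $O(|R|+m^2n)$. In particular,
it has a fast matching algorithm.
\end{corollary}
\begin{proof}
Suppose that $u\in L(S)^k\cap L(S)^j$ for a body $S$ and $k<j$. The first $k+1$
factors of the second factorization form a prefix of $u$ in $L(S)^{k+1}$, which
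is forbidden. So the counting is numerically decipherable, and
Theorem~\ref{thm:main} applies. \qed
\end{proof}

Theorem~\ref{thm:main} covers strictly more regexes than the corollary. The body
\regex{a|b|abc} is not synchronizing, because its word \regex{abc} has the prefix
$\regex{a}\cdot\regex{b}$. It is numerically decipherable, because the number of
factors in any factorization of a word is the length of the word minus twice its
number of letters \regex{c}.

\section{Practical Considerations}

This section is not needed for the results above.

\subsection{Recognizing the Class}

A matcher can check the assumption of Theorem~\ref{thm:main} within the same time
bound. The test is an instance of the squaring technique for
transducers~\cite{squaring}.

\begin{proposition}
Whether a regex $R$ with flat counting and $m=\sharp R$ has numerically
decipherable counting can be decided in time $O(|R|+m^2)$.
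\end{proposition}
\begin{proof}
Reject if some body contains no letter. For each body $S$, build the loop
automaton $A$. Neither its construction nor (\ref{eq:loop}) depends on numerical
decipherability. Form a graph on $Q\times Q$, of size $O(|A|^2)$, in which either
one component takes an $\epsilon$-transition or both read the same letter. Weigh
an edge by the weight taken in the first component minus that taken in the
second. By (\ref{eq:loop}), $L(S)$ is numerically decipherable if and only if all
closed walks from $(z,z)$ have weight $0$.

Restrict the graph to the strongly connected component of $(z,z)$. Choose a
search tree rooted at $(z,z)$, and let $\pi(v)$ be the weight of the tree path to
a vertex $v$. If every edge $v\to v'$ has weight $\pi(v')-\pi(v)$, then all
closed walks have weight $0$. Otherwise, two walks from $(z,z)$ to some $v'$ have
different weights. Appending the same return walk to both gives two closed walks,
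at least one of non-zero weight. The test is linear in the size of the graph, and
these sizes sum to $O(m^2)$. \qed
\end{proof}

\subsection{Coverage and Efficiency}

The survey in \cite{hstv} classifies all but 24 of 5\,751 practical regexes with
flat counting and non-trivial bounds as synchronizing, so
Corollary~\ref{cor:sync} applies to them. We have not run experiments. After
reading $R$, the matcher uses $O(m^2+m\min(\ell_{\max},n))$ memory cells, where
$\ell_{\max}$ is the largest lower bound. As in \cite{hstv}, the cost per letter
is amortized. Here the expensive steps are those that move a checkpoint.

\section{Conclusions}

Fast matching of flat synchronizing counting needs no determinization. Since the
number of increments along a path depends only on its ends and its word, the sets
of counter values can be left untouched for $\ell$ letters at a time. This gives
a quadratic dependence on the regex and a larger class. The argument does not
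cover nested counting, or bodies such as \regex{a|aa}, for which
Lemma~\ref{lem:unique} fails.

\begin{thebibliography}{99}

\bibitem{squaring}
B\'eal, M.-P., Carton, O., Prieur, C., Sakarovitch, J.: Squaring transducers: an
efficient procedure for deciding functionality and sequentiality. Theoret.
Comput. Sci. 292(1), 45--63 (2003)

\bibitem{sparse}
Berglund, M., van der Merwe, B., Sung, S.: Efficient regex matching with sparse
counting-sets. arXiv:2606.26679 (2026)

\bibitem{bt}
Bille, P., Thorup, M.: Regular expression matching with multi-strings and
intervals. In: SODA (2010)

\bibitem{window}
Ganardi, M., Jachiet, L., Lohrey, M., Schwentick, T.: Low-latency sliding window
algorithms for formal languages. arXiv:2209.14835 (2022)

\bibitem{timed}
Grez, A., Mazowiecki, F., Pilipczuk, M., Puppis, G., Riveros, C.: The monitoring
problem for timed automata. arXiv:2002.07049 (2020)

\bibitem{hstv}
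Hol\'ik, L., S\'i\v{c}, J., Turo\v{n}ov\'a, L., Vojnar, T.: Fast matching of
regular patterns with synchronizing counting. In: FoSSaCS (2023). Statement
numbers refer to the technical report, arXiv:2301.12851

\bibitem{bva}
Le Glaunec, A., Kong, L., Mamouras, K.: Regular expression matching using bit
vector automata. Proc. ACM Program. Lang. 7(OOPSLA1) (2023)

\bibitem{daba}
Tangwongsan, K., Hirzel, M., Schneider, S.: Low-latency sliding-window
aggregation in worst-case constant time. In: DEBS (2017)

\bibitem{thompson}
Thompson, K.: Regular expression search algorithm. Commun. ACM 11(6), 419--422
(1968)

\bibitem{usenix}
Turo\v{n}ov\'a, L., Hol\'ik, L., Homoliak, I., Leng\'al, O., Veanes, M., Vojnar,
T.: Counting in regexes considered harmful: exposing ReDoS vulnerability of
nonbacktracking matchers. In: USENIX Security (2022)

\bibitem{oopsla}
Turo\v{n}ov\'a, L., Hol\'ik, L., Leng\'al, O., Saarikivi, O., Veanes, M., Vojnar,
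T.: Regex matching with counting-set automata. Proc. ACM Program. Lang.
4(OOPSLA) (2020)

\bibitem{wh}
Weber, A., Head, T.: The finest homophonic partition and related code concepts.
In: MFCS, LNCS 841. Springer (1994)

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:thompson}}\label{app:thompson}

Thompson's construction~\cite{thompson} builds, in linear time, an automaton with
one initial and one final state. It uses a constant number of states and
transitions per node of the syntax tree, and one letter transition per letter
occurrence. Our grammar has no symbol for the empty language, so by structural
induction every state lies on a path from the initial to the final state. It
remains to shrink the syntax tree to $O(\sharp S)$ nodes.

Write $U^?$ for $U\regex{|}\epsilon$, and simplify the tree bottom-up in constant
time per node. Replace sub-expressions without letters by $\epsilon$. Replace
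$U\epsilon$ and $\epsilon U$ by $U$, and replace $U\regex{|}\epsilon$ and
$\epsilon\regex{|}U$ by $U^?$. Replace $(U^?)^?$ by $U^?$, and replace each of
$(U^?)^*$, $(U^*)^?$, and $(U^*)^*$ by $U^*$. These steps preserve the language
and the letter occurrences. The resulting tree has $\sharp S$ leaves,
$\sharp S-1$ binary nodes, and at most one unary node directly above each of
these. Its size is therefore $O(\sharp S)$, also after each $U^?$ is expanded
again. \qed

\end{document}
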